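\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbg}{\mathbb{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\rf}{\mathscr{F}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Components of the field algebra]
{On the intrinsic description of the components of the field
  $C^*$-algebra of a symplectic space}
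\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\emph{Key words and phrases:} canonical commutation relations,
  field algebra, resolvent algebra, Weyl operators, dual action.}

\begin{abstract}
  We give a short proof of the theorem of Georgescu and Iftimovici
  which characterizes the components of the field $C^*$-algebra of a
  finite dimensional symplectic space, in an irreducible
  representation, by three conditions involving the Weyl operators. An
  operator satisfying these conditions is approximated in norm by the
  Weyl integrals of explicit integrable functions. The tools are the
  theorems of Plancherel and Fubini and Schur's lemma. The same
  argument determines the components of the extended field algebra in
  any representation of any symplectic space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $C^*$-algebra $\rf$ generated by the field operators of a
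symplectic space $\Xi$ goes back to D.~Kastler \cite{Kas}. It was found
again, under the name of resolvent algebra, by D.~Buchholz and
H.~Grundling \cite{BuGr}. V.~Georgescu and A.~Iftimovici \cite{GI}
proved that it is graded by the finite dimensional subspaces $E$ of
$\Xi$, and derived from this an HVZ theorem for the operators
affiliated to it.

To apply their theory one must be able to tell whether a given operator
lies in a component $\rf(E)$. The answer is the intrinsic description
\cite[Th.~1.11]{GI}, whose proof in \cite[\S3.1]{GI} is a long analysis
of distributional Weyl symbols. Our purpose is to prove this theorem
directly from the Weyl relations. The notations are fixed in
\S\ref{ss:not}, the results are stated in \S\ref{ss:res}, and earlier
work is discussed in \S\ref{ss:prev}.

\subsection{}\label{ss:not}

Let $\Xi$ be a real vector space with a non-degenerate anti-symmetric
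bilinear form $\sigma$, and $\mbg(\Xi)$ the set of its finite
dimensional subspaces. For $E\in\mbg(\Xi)$ we put
$E^\sigma\doteq\{\xi\in\Xi\mid\sigma(\xi,\eta)=0\ \forall\eta\in E\}$.
We fix a \emph{representation} $W$ of $\Xi$ on a Hilbert space $\ch$.
This means that the $W(\xi)$ are unitary operators, that $W$ is
strongly continuous on each $E\in\mbg(\Xi)$, and that
\begin{equation}\label{eq:ccr}
  W(\xi+\eta)=\e^{\frac{\rmi}{2}\sigma(\xi,\eta)}W(\xi)W(\eta)
  \quad\forall\,\xi,\eta\in\Xi .
\end{equation}
In particular $W(\xi)^*=W(-\xi)$. The automorphisms
$\alpha_\xi(T)\doteq W(\xi)^*TW(\xi)$ of $B(\ch)$ satisfy
$\|\alpha_\xi(T)-T\|=\|[W(\xi),T]\|$ and
\begin{equation}\label{eq:alpha}
  \alpha_{\xi+\eta}=\alpha_\xi\alpha_\eta,\qquad
  \alpha_\xi(W(\eta))=\e^{\rmi\sigma(\xi,\eta)}W(\eta).
\end{equation}
The operators fixed by all the $\alpha_\xi$ form the commutant
$\Com(\Xi)$ of $W$. By Schur's lemma, $\Com(\Xi)=\C$ if $W$ is
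irreducible.

Integrals of operator valued functions are taken in the weak sense. If
$\mathcal A,\mathcal B\subset B(\ch)$ then $\mathcal A\cdot\mathcal B$
is the norm closed linear span of the products $AB$ with
$A\in\mathcal A$, $B\in\mathcal B$. For $E\in\mbg(\Xi)$ and
$f\in L^1(E)$ we write $W(f)\doteq\int_Ef(\eta)W(\eta)\dd\eta$, so that
$\|W(f)\|\le\|f\|_1$.

\begin{definition}\label{df:main}
  Let $E\in\mbg(\Xi)$. Then $\rf(E)$ is the norm closure of
  $\{W(f)\mid f\in L^1(E)\}$, with $\rf(0)=\C$, and $\re(E)$ is the set
  of $T\in B(\ch)$ with the following properties:
  \begin{enumerate}
  \item[{\rm(i)}] $\|[W(\xi),T]\|\to0$ as $\xi\to0$ in any finite
    dimensional subspace of $\Xi$,
  \item[{\rm(ii)}] $[W(\xi),T]=0$ for all $\xi\in E^\sigma$,
  \item[{\rm(iii)}] $\|(W(\eta)-1)T\|\to0$ as $\eta\to0$ in $E$.
  \end{enumerate}
\end{definition}

These are the spaces of \cite[Defs.~1.6 and 5.1]{GI}. The closed linear
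span of the $\rf(E)$ is the \emph{field algebra} $\rf$, and that of the
$\re(E)$ is the \emph{extended field algebra} $\re$.

\subsection{}\label{ss:res}

The theorem of Georgescu and Iftimovici reads as follows.

\begin{theorem}\label{th:main}
  Assume $\Xi$ finite dimensional and $W$ irreducible. Then
  $\rf(E)=\re(E)$ for every subspace $E\subset\Xi$.
\end{theorem}

The proof is in Section \ref{s:proof}. It does not use the dimension of
$\Xi$, and irreducibility enters only in its last two sentences. So we
also obtain, in Section \ref{s:ext}:

\begin{theorem}\label{th:ext}
  For any symplectic space $\Xi$, any representation $W$, and any
  $E\in\mbg(\Xi)$ we have $\re(E)=\rf(E)\cdot\Com(\Xi)$.
\end{theorem}

In \cite{GI} this equality is proved when $E=\Xi$ is finite dimensional
(Prop.~5.2), and it is stated without a detailed proof when $W$ has
finite multiplicity (Rem.~5.4).

\subsection{}\label{ss:prev}

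The proof in \cite[\S3.1]{GI} takes place in the Schr\"odinger
representation. Two regularizations reduce the problem to an operator
$W(\mu)$ where $\mu$ is a distribution with compact support in $E$.
Structure theorems for distributions and a symplectic decomposition of
$\Xi$ adapted to $E$ are then used to show that $\mu$ contains no
derivatives transversal to $E$. We keep the idea of the two
regularizations. But we compute the symbol of the regularized operator
as a function on $E$ from the start, so transversal derivatives never
appear.

A second route is offered by R.~Werner's correspondence theorem
\cite{Wer}, which matches closed translation invariant spaces of
uniformly continuous functions on $\Xi$ with similar spaces of
operators. It has been applied to the resolvent algebra in
\cite{BF,DW,Ful}. In particular, L.~Dammeier and R.~Werner \cite{DW}
consider there the operator counterparts of the spaces $C_0(\Xi/M)$,
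for subspaces $M\subset\Xi$. One can get Theorem \ref{th:main} by
checking that $\rf(E)$ and $\re(E)$ both correspond to
$C_0(\Xi/E^\sigma)$. Besides these two verifications, this needs the
correspondence theorem itself, which rests on the convolution calculus
of functions and trace class operators, on the existence of a trace
class operator whose Fourier--Weyl transform has no zeros, and on
Wiener's approximation theorem. None of this is needed below, nor is
the Stone--von Neumann theorem.

Our starting point is that $\Xi/E^\sigma$ is the dual group of $E$ and
that $\alpha$ behaves like a dual action on the operators satisfying
(ii). The device of cutting an operator off on both sides, integrating
it over the dual action, and recovering it from its Fourier
coefficients is due to M.~Landstad \cite{Lan}, who used it to
characterize crossed products. See also \cite[\S7.8]{Ped}, the twisted
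version in \cite{Qui}, and the Fourier inversion formula in
\cite[\S6]{Exe}. Georgescu and Iftimovici themselves gave a proof of
Landstad's theorem in the appendix of \cite{GI06}, for another purpose.
Our contribution is the observation that this device proves Theorem
\ref{th:main} for all $E$ at once, and that here it comes down to one
estimate and one identity, with no theory of crossed products. No
result of the works just quoted is used in the proofs of Theorems
\ref{th:main} and \ref{th:ext}.

\section{Intrinsic description of
  \texorpdfstring{$\rf(E)$}{F(E)}}\label{s:proof}

If $E=0$ then $\re(E)=\Com(\Xi)$ and both theorems are clear. So we fix
$E\in\mbg(\Xi)$ of dimension $m\ge1$. Unless otherwise stated, $\Xi$
and $W$ are arbitrary.

\subsection{The easy inclusion}\label{ss:easy}

For $\zeta\in E$ and a function $f$ on $E$ let
\[
  (U_\zeta f)(\eta)\doteq
  \e^{-\frac{\rmi}{2}\sigma(\zeta,\eta)}f(\eta-\zeta),
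  \qquad f^*(\eta)\doteq\overline{f(-\eta)}.
\]
The $U_\zeta$ are isometries of $L^1(E)$ and of $L^2(E)$ which depend
strongly continuously on $\zeta$. If $f\in L^1(E)$ and $\xi\in\Xi$ then
\eqref{eq:ccr} and \eqref{eq:alpha} give
\begin{equation}\label{eq:rules}
  \alpha_\xi(W(f))=W\big(\e^{\rmi\sigma(\xi,\cdot)}f\big),\quad
  W(\zeta)W(f)=W(U_\zeta f),\quad W(f)^*=W(f^*).
\end{equation}
The first formula shows that $W(f)$ satisfies (ii) and, by dominated
convergence, (i). The second gives (iii). Since $\re(E)$ is a norm
closed linear space, $\rf(E)\subset\re(E)$.

\subsection{Averaging}\label{ss:av}

The map $\xi\mapsto\sigma(\xi,\cdot)|_E$ from $\Xi$ to $E^*$ has kernel
$E^\sigma$, and it is onto because $\sigma$ is non-degenerate. Choose a
subspace $Z$ with $\Xi=Z\oplus E^\sigma$. Then $\sigma$ puts $Z$ and
$E$ in duality, and dual bases identify each of them with $\R^m$ in
such a way that
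\[
  \sigma(z,\eta)=z\cdot\eta\quad\text{for } z\in Z,\ \eta\in E.
\]
The measures $\mathrm{d}z$, $\mathrm{d}\eta$ and the norms $|z|$,
$|\eta|$ refer to these coordinates.

\begin{lemma}\label{lm:av}
  Let $X=W(f)TW(h)$, where $T\in B(\ch)$ satisfies {\rm(ii)} and
  $f,h\in L^1(E)\cap L^2(E)$. Then $z\mapsto\braket{u}{\alpha_z(X)v}$
  is integrable on $Z$ for all $u,v\in\ch$, and
  \[
    M(X)\doteq(2\pi)^{-m}\int_Z\alpha_z(X)\dd z
  \]
  is an element of $\Com(\Xi)$ with $\|M(X)\|\le\|f\|_2\|T\|\|h\|_2$.
\end{lemma}

\begin{proof}
  By \eqref{eq:rules} we have
  $\alpha_z(W(h))v=\int_E\e^{\rmi z\cdot\eta}h(\eta)W(\eta)v\dd\eta$.
  This is the Fourier transform of an $\ch$-valued function whose norm
  at $\eta$ is $|h(\eta)|\|v\|$, so by Plancherel's theorem
  \[
    (2\pi)^{-m}\int_Z\|\alpha_z(W(h))v\|^2\dd z=\|h\|_2^2\|v\|^2 .
  \]
  The same holds for $f^*$ and $u$. Since
  \[
    |\braket{u}{\alpha_z(X)v}|\le
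    \|\alpha_z(W(f^*))u\|\,\|T\|\,\|\alpha_z(W(h))v\|,
  \]
  the Cauchy--Schwarz inequality gives the integrability and the bound.
  If $\xi\in E^\sigma$ then $\alpha_\xi$ fixes the three factors of
  $X$, hence it fixes $M(X)$. If $\xi\in Z$ then $\alpha_\xi$ fixes
  $M(X)$ because $\mathrm{d}z$ is translation invariant. As
  $\Xi=Z+E^\sigma$, we get $M(X)\in\Com(\Xi)$.
\end{proof}

\subsection{An inversion formula}\label{ss:inv}

For $\veps>0$ let
$\gamma_\veps(x)=(2\pi\veps^2)^{-m/2}\e^{-|x|^2/2\veps^2}$ be the
Gaussian probability density on $\R^m$. We use it both on $E$ and on
$Z$ to regularize an operator $T$:
\begin{equation}\label{eq:reg}
  S_\veps\doteq W(\gamma_\veps)\,T\,W(\gamma_\veps),\qquad
  T_\veps\doteq\int_Z\gamma_\veps(z)\,\alpha_z(S_\veps)\dd z .
\end{equation}
Here $W(\gamma_\veps)$ is an integral over $E$.

\begin{proposition}\label{pr:inv}
  If $T\in B(\ch)$ satisfies {\rm(ii)} then
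  $s_\veps(\eta)\doteq M(W(\eta)^*S_\veps)$ defines a bounded norm
  continuous function $s_\veps:E\to\Com(\Xi)$, and
  \begin{equation}\label{eq:inv}
    T_\veps=\int_E\e^{-\veps^2|\eta|^2/2}\,W(\eta)s_\veps(\eta)\dd\eta .
  \end{equation}
\end{proposition}

\begin{proof}
  We have
  $W(\eta)^*S_\veps=W(U_{-\eta}\gamma_\veps)\,T\,W(\gamma_\veps)$, and
  $\eta\mapsto U_{-\eta}\gamma_\veps$ is bounded and continuous in
  $L^2(E)$. So the first assertion follows from Lemma \ref{lm:av}. By
  \eqref{eq:alpha} we have
  $W(\eta)\alpha_z(W(\eta)^*)=\e^{-\rmi z\cdot\eta}$, hence
  \[
    W(\eta)s_\veps(\eta)
    =(2\pi)^{-m}\int_Z\e^{-\rmi z\cdot\eta}\,\alpha_z(S_\veps)\dd z .
  \]
  Multiply by $\e^{-\veps^2|\eta|^2/2}$ and integrate over $E$. The
  matrix elements of $\alpha_z(S_\veps)$ are integrable in $z$ by Lemma
  \ref{lm:av}, so Fubini's theorem applies. It gives \eqref{eq:inv},
  because
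  \[
    (2\pi)^{-m}\int_E\e^{-\rmi z\cdot\eta}\,\e^{-\veps^2|\eta|^2/2}\dd\eta
    =\gamma_\veps(z). \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:end}

Let $T\in\re(E)$. Since $\gamma_\veps$ is a probability density,
$\|W(\gamma_\veps)\|\le1$ and
\begin{align*}
  \|T_\veps-T\|&\le\|S_\veps-T\|
    +\int_Z\gamma_\veps(z)\|\alpha_z(T)-T\|\dd z,\\
  \|S_\veps-T\|&\le\int_E\gamma_\veps(\eta)
    \big(\|(W(\eta)-1)T\|+\|T(W(\eta)-1)\|\big)\dd\eta .
\end{align*}
The three norms under the integrals are bounded by $2\|T\|$. They tend
to zero at the origin by (i) and (iii); for the last one, write
$T(W(\eta)-1)=(W(\eta)-1)T-[W(\eta),T]$. Therefore
\begin{equation}\label{eq:conv}
  \lim_{\veps\to0}\|T_\veps-T\|=0\quad\forall\,T\in\re(E).
\end{equation}
If $W$ is irreducible then $s_\veps$ is a bounded continuous
\emph{scalar} function, so \eqref{eq:inv} says that $T_\veps=W(f_\veps)$
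with $f_\veps=\e^{-\veps^2|\cdot|^2/2}s_\veps\in L^1(E)$. Thus
$T\in\rf(E)$, which together with \S\ref{ss:easy} proves the theorem.
\qed

\section{Extended field \texorpdfstring{$C^*$}{C*}-algebra}\label{s:ext}

We now drop the irreducibility of $W$.

\begin{proof}[Proof of Theorem \ref{th:ext}]
  The properties (i)--(iii) are preserved by right multiplication with
  an element of $\Com(\Xi)$. So \S\ref{ss:easy} gives
  $\rf(E)\cdot\Com(\Xi)\subset\re(E)$.

  Conversely, let $T\in\re(E)$. The function
  $f_\veps=\e^{-\veps^2|\cdot|^2/2}s_\veps$ is norm continuous and has
  integrable norm. Hence it is a limit in $L^1(E;\Com(\Xi))$ of finite
  sums $\sum_jg_jC_j$ with $g_j\in L^1(E)$ and $C_j\in\Com(\Xi)$. By
  \eqref{eq:inv},
  \[
    \Big\|T_\veps-\sum_jW(g_j)C_j\Big\|\le
    \int_E\Big\|f_\veps(\eta)-\sum_jg_j(\eta)C_j\Big\|\dd\eta .
  \]
  So $T_\veps\in\rf(E)\cdot\Com(\Xi)$, and \eqref{eq:conv} gives the
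  same for $T$.
\end{proof}

The second assertion below turns the inclusion of \cite[Th.~5.7]{GI}
into an equality.

\begin{corollary}
  In any representation, $\re=\rf\cdot\Com(\Xi)$ and
  $\re(E)\cdot\re(F)=\re(E+F)$ for all $E,F\in\mbg(\Xi)$.
\end{corollary}

\begin{proof}
  For the first relation take the closed linear span over $E$ in
  Theorem \ref{th:ext}. For the second, note that $\Com(\Xi)$ is a
  unital algebra commuting with $\rf$, and use the relation
  $\rf(E)\cdot\rf(F)=\rf(E+F)$ of \cite[Th.~1.7]{GI}.
\end{proof}

\end{document}
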